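\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{defn}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\MPH}{\mathcal{MPH}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Welfare Maximization with Complements and Substitutes:\\ A Threshold at Rank Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A valuation has rank $k$ if it is described by positive and negative weights on sets of at most $k$ items. We study polynomial-time welfare maximization for $n$ bidders with monotone valuations of constant rank. When all weights are nonnegative, a $k$-approximation is known. For negative weights, Feige, Feldman, Immorlica, Izsak, Lucier and Syrgkanis proposed a route through their $\MPH$ hierarchy, which requires demand queries.

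We show that the problem has a threshold between ranks $4$ and $5$. For rank at most $4$ we give an $O(\log^3 n)$-approximation that uses only value queries. For rank $5$, the planted clique conjecture rules out an $n^{1-\epsilon}$-approximation, so giving all items to one bidder is essentially optimal. For rank $9$ we rule out the ratios $n/100$ and $2^{\log^{1-\epsilon}m}$, where $m$ is the number of items, unless NP has randomized quasi-polynomial time algorithms.

The algorithm rests on a simultaneous version of Grothendieck's inequality. This inequality also yields a constant-factor approximate core, computable in polynomial time, for every monotone set function of rank at most $4$.
\end{abstract}

\section{Introduction}

A combinatorial auction divides a set $M$ of $m$ items among $n$ bidders. Bidder $i$ values a bundle $S$ at $v_i(S)$, and the auctioneer seeks disjoint bundles $X_1,\dots,X_n$ that maximize the \emph{welfare} $\sum_i v_i(X_i)$. No good approximation is possible for arbitrary valuations. A basic question is which restrictions leave room for both complements and substitutes and still permit good algorithms.

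The most direct restriction bounds the number of items that interact. Give each set of at most $k$ items a weight, positive for a synergy and negative for an overlap, and let a bundle be worth the total weight that it contains. These valuations of \emph{rank} $k$ were studied in \cite{CSS,CEEM}. For fixed $k$ they have short descriptions and are easy to elicit. Abraham, Babaioff, Dughmi and Roughgarden \cite{ABDR} gave a $k$-approximation for nonnegative weights, which express complements only.

Feige et al.\ \cite{FFIILS} allowed negative weights, subject to the standard assumption that valuations are monotone. They defined $\MPH$-$k$ as the class of maxima of rank-$k$ functions with nonnegative weights, and gave a $(k+1)$-approximation for it using demand queries. They proved that monotone functions of rank $2$ lie in $\MPH$-$2$, and conjectured that rank $k$ implies membership in $\MPH$-$O(k^2)$. No inclusion of this kind settles the computational question, because the weights do not let one answer demand queries. Already at rank $2$, such a query can encode Max-Cut.

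We determine the ranks at which a polylogarithmic approximation is possible, assuming the planted clique conjecture. They are exactly the ranks $k\le4$. At rank $5$ the best ratio jumps to $n^{1-o(1)}$, and the trivial ratio is $n$. Thus rank does not behave like the level in the $\MPH$ hierarchy, along which the guarantee degrades linearly. We also show that the collapse at constant rank follows from a worst-case assumption.

\subsection{Monotone Valuations of Bounded Rank}

A \emph{valuation} is a function $f:2^M\to\R$ with $f(\emptyset)=0$ and $f(S)\le f(T)$ for $S\subseteq T$. It has a unique \emph{hypergraph representation} $f(S)=\sum_{e\subseteq S}w(e)$. Its \emph{rank} is the largest size of a hyperedge $e$ with $w(e)\ne0$. Valuations are given by their rational weights. For rank $k$ these can be recovered from $O(m^k)$ value queries.

The multilinear extension $F(x)=\sum_e w(e)\prod_{j\in e}x_j$ is nondecreasing in each coordinate on $[0,1]^M$. Conversely, a polynomial of degree $k$ that vanishes at $0$ and is nondecreasing on this cube restricts to a valuation of rank at most $k$. We write $\one_S$ for the indicator of $S$, $\one$ for the all-ones vector, and $\opt$ for the optimal welfare. A randomized algorithm has ratio $\rho$ if its expected welfare is at least $\opt/\rho$.

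\begin{defn}[Cover]
A vector of prices $p\in\R_{\ge0}^M$ \emph{covers} $f$ if $p(T):=\sum_{j\in T}p_j\ge f(T)$ for all $T\subseteq M$.
\end{defn}

A cover with $p(M)=f(M)$ is a point in the core of the cooperative game $f$. A cover with $p(M)=O(f(M))$ is a point in an approximate core.

\paragraph{A simple example.}
At rank $2$ one may ignore the negative edges. Monotonicity forces the weight of an item to pay for all negative edges incident to it, so deleting them at most doubles any value. Together with \cite{ABDR} this gives a $4$-approximation. The argument fails at rank $3$. Give each triple a random weight $\pm1$ and each item the weight $Cm^{3/2}$, for a large constant $C$. With high probability the result is monotone and $f(M)=\Theta(m^{5/2})$, while the positive weights sum to $\Theta(m^3)$. An algorithm for rank $3$ therefore has to account for cancellation.

\subsection{Related Work}

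\paragraph{Valuations of bounded rank.}
Conitzer, Sandholm and Santi \cite{CSS} and Chevaleyre et al.\ \cite{CEEM} proved that exact optimization is NP-hard at rank $2$. Shioura and Suzuki \cite{SS} studied submodular and supermodular valuations of rank $2$. Set packing gives hardness $\Omega(k/\log k)$ \cite{HSS}, later improved to $\Omega(k)$ \cite{LST}, even for nonnegative weights. Feige et al.\ \cite{FFIILS} placed several families with negative weights in low levels of their hierarchy, among them the symmetric valuations. For general monotone valuations of rank $3$ or $4$, we know of no earlier polynomial-time guarantee better than those for arbitrary valuations, namely $n$ and $O(m/\sqrt{\log m})$ \cite{HKMT}. We also know of no earlier superconstant hardness at any fixed rank.

\paragraph{Welfare approximation with value queries.}
Value queries give constant ratios for submodular valuations \cite{Vondrak} and for bounded supermodular degree \cite{FI}. They give no ratio $m^{1/2-\epsilon}$ for $\MPH$-$1$ \cite{MSV}. That lower bound is information-theoretic. Ours are computational, since the algorithm knows the valuations completely.

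\paragraph{Techniques.}
Our inequality follows Krivine's idea of applying a function entrywise to a Gram matrix before rounding it \cite{Krivine,AN}. For one quadratic form that is bounded on one side only, the loss is logarithmic \cite{CW,AMMN}. We obtain a constant loss for a family of such forms by using an upper bound on their sum. Markov's inequality for polynomials was applied to symmetric valuations in \cite{FFIILS}, and rounding by threshold sets appears in \cite{ABDR}.

The rank-$5$ reduction uses the parity tensor of Frieze and Kannan \cite{FK} and of Brubaker and Vempala \cite{BV}. Lemma~\ref{lem:chain} adapts the induction of \cite{BV} to a planted graph. Our encoding of labels by hyperplanes resembles the incidence matrices of Brennan and Bresler \cite{BB}. The rank-$9$ reduction uses standard algebraic PCP tools \cite{BFL,Shen,ALMSS}. In both reductions the new difficulty is that \emph{every} marginal value, at \emph{every} bundle, must be nonnegative.

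\section{Summary of Results}

\paragraph{Algorithms.}
Our main positive result holds for arbitrary weights and an arbitrary number of items.

\begin{theorem}\label{t:alg}
For valuations of rank at most $4$, welfare maximization has a randomized polynomial-time $O(\log^3 n)$-approximation. For rank at most $3$ the ratio is $O(\log^2 n)$.
\end{theorem}

The algorithm replaces demand queries by the following primitive.

\begin{theorem}\label{t:cover}
Given a valuation $f$ of rank at most $4$, one can compute in deterministic polynomial time a cover $p$ with $p(M)\le700f(M)$.
\end{theorem}

\paragraph{Hardness.}
The matching negative result uses the usual planted clique conjecture for graphs \cite{Jerrum,Kucera}.

\begin{conj}[Planted clique]\label{c:pc}
For no fixed $\gamma>0$ can a randomized polynomial-time algorithm distinguish, with error $o(1)$, the random graph $G(N,1/2)$ from the same graph with a clique planted on $\lceil N^{1/2-\gamma}\rceil$ random vertices.
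\end{conj}

\begin{theorem}\label{t:five}
Assume Conjecture~\ref{c:pc}. For every $\epsilon>0$, no randomized polynomial-time algorithm has ratio $n^{1-\epsilon}$ for valuations of rank at most $5$, even when $m\le n^{13}$.
\end{theorem}

At a somewhat larger rank we need no average-case assumption.

\begin{theorem}\label{t:nine}
Assume $\mathrm{NP}\not\subseteq\mathrm{RTIME}(2^{\operatorname{polylog}})$. For valuations of rank at most $9$, no randomized polynomial-time algorithm has ratio $n/100$ for all large $n$. The same holds for the ratio $2^{\log^{1-\epsilon}m}$, for every $\epsilon>0$.
\end{theorem}

\paragraph{Remarks.}
The location of the threshold has a short explanation. Adding the dual function $f(M)-f(M\setminus T)$ to $f(T)$ cancels the top degree when the rank is even, so rank $4$ reduces to rank $3$. The marginal values of a rank-$3$ function are nonnegative quadratics, which semidefinite programming can control. At rank $5$ they are quartics. A quartic can contain a hidden fourth power beneath noise whose maximum is much smaller, and this is what our reduction builds.

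\paragraph{Extensions.}
Two questions remain open. We do not know whether ranks $3$ and $4$ admit a constant ratio; the logarithms arise only in Lemma~\ref{lem:layers}. We also do not know whether the hardness of ranks $5$ to $8$ follows from a worst-case assumption. Our results neither prove nor refute the inclusion conjectured in \cite{FFIILS}. They show that no such inclusion can yield an efficient algorithm for all constant ranks, under either of the assumptions above.

\section{Proofs}

This section proves Theorems~\ref{t:alg}, \ref{t:cover} and~\ref{t:five}. The random graph estimates needed for Theorem~\ref{t:five} are in Appendix~\ref{app:random}, and Theorem~\ref{t:nine} is proved in Appendix~\ref{app:nine}.

\subsection{A simultaneous Grothendieck inequality}

\begin{lemma}\label{lem:groth}
Let $A_1,\dots,A_m$ be symmetric $m\times m$ matrices with zero diagonal, and let $q_j(\sigma)=c_j+\sigma^TA_j\sigma$. Suppose that on $[-1,1]^m$ every $q_j$ is nonnegative and $\sum_jq_j\le B$. Then the semidefinite program
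\begin{equation}\label{eq:sdp}
\min\ \sum_id_i\qquad\text{s.t.}\qquad N_j\succeq0,\quad N_j\succeq-A_j\quad(1\le j\le m),\qquad\sum_jN_j\preceq\diag(d)
\end{equation}
has value at most $18B$.
\end{lemma}

\begin{proof}
The program is strictly feasible. By duality, its value is the maximum of $-\sum_j\langle A_j,Y_j\rangle$ over matrices with $0\preceq Y_j\preceq Y$ and $Y_{ii}=1$ for all $i$. Fix such matrices. We will add one common matrix $Z$ to all the $Y_j/4$, so that each sum becomes a multiple of a second-moment matrix on the cube, off the diagonal.

Let $\circ$ be the entrywise product and $J$ the all-ones matrix. Write $X\sqsubseteq X'$ if $-X'\preceq X\preceq X'$. If $X\sqsubseteq X'$ and $W\sqsubseteq W'$, then $X\circ W\sqsubseteq X'\circ W'$. This follows from the Schur product theorem and the identity
\[
2(X'\circ W'\pm X\circ W)=(X'+X)\circ(W'\pm W)+(X'-X)\circ(W'\mp W).
\]

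Let $z(t)=1+t+2t^2+5t^3+\cdots$ be the generating function of the Catalan numbers. On $[-1/4,1/4]$ it converges absolutely and satisfies $z=1+tz^2$ and $0<z\le2$. Put $Z_{il}=z(Y_{il}/4)$ and $U=(Y/4)\circ Z$. Then $Z\succeq J$, $U\succeq0$ and $|U_{il}|\le1/2$. Moreover $Z=J+U\circ Z$, so $1/Z_{il}=1-U_{il}$. It follows that
\[
J-U\ \sqsubseteq\ J+U\ \preceq\ J+U\circ Z\ =\ Z .
\]
Now let $0\preceq Y'\preceq Y$ and put $U'=(Y'/4)\circ(J-U)$. Then $U'\sqsubseteq U$ and $|U'_{il}|\le3/8$. Since $Z+Y'/4=Z\circ(J+U')$, the entrywise logarithm of $Z+Y'/4$ is
\[
W=\sum_{r\ge1}\frac{U^{\circ r}-(-1)^r\,U'^{\circ r}}{r}\ \succeq\ 0 .
\]
The diagonal entries of $W$ are at most $\ln(9/4)$. Raise them to this value, and let $\xi$ be a centered Gaussian vector with the resulting covariance. Let $\theta$ be an independent uniform angle, and put $\sigma_i=\cos(\xi_i+\theta)$. For $i\ne l$,
\[
\E[\sigma_i\sigma_l]=\tfrac12\,\E\cos(\xi_i-\xi_l)=\tfrac12\cdot\tfrac49\,e^{W_{il}}=\tfrac29\,(Z+Y'/4)_{il}.
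\]
Taking $Y'=Y_j$ and using $q_j\ge0$, we get
\[
-\tfrac1{18}\langle A_j,Y_j\rangle\le c_j+\tfrac29\langle A_j,Z\rangle .
\]
Taking $Y'=0$ and using $\sum_jq_j\le B$, we see that the right-hand sides sum to at most $B$.
\end{proof}

\subsection{Computing covers (Proof of Theorem~\ref{t:cover})}

Assume $f(M)>0$, since otherwise $p=0$ works. Let $g(T)=f(T)+f(M)-f(M\setminus T)$. This is a valuation with $g\ge f$ and $g(M)=2f(M)$. Its multilinear extension is $G(x)=F(x)+F(\one)-F(\one-x)$, in which the terms of degree $4$ cancel.

The derivative $\partial_jG(x)=\partial_jF(x)+\partial_jF(\one-x)$ is an even multilinear polynomial in $\sigma=2x-\one$ of degree at most $2$. Hence
\[
\partial_jG(x)=c_j+\sigma^TA_j\sigma\ \ge\ 0\qquad\text{on }[0,1]^M .
\]
Here $(A_j)_{il}$ is one eighth of the weight of $\{i,j,l\}$ in $g$ when $i,j,l$ are distinct, and is $0$ otherwise. In particular it is symmetric in $i,j,l$.

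Markov's inequality states that a polynomial of degree $d$ which maps $[0,1]$ into an interval of length $\ell$ has derivative at most $d^2\ell$ in absolute value on $[0,1]$. Apply it to $t\mapsto G(t\one_S)$ at $t=1$ and to $t\mapsto G(\one_S+t\one_{M\setminus S})$ at $t=0$. This gives
\[
\sum_j\partial_jG(\one_S)\le9g(S)+9\big(g(M)-g(S)\big)=18f(M)=:B .
\]
By multilinearity the same bound holds on the whole cube. So Lemma~\ref{lem:groth} applies. The program \eqref{eq:sdp} is strictly feasible and its near-optimal solutions are bounded a priori. The ellipsoid method \cite{GLS} therefore finds a feasible point with $\sum_jd_j\le18B+f(M)$.

Expanding $\sigma=2x-\one$ gives $\partial_jG(x)=g(\{j\})-4\cdot\one^TA_jx+4x^TA_jx$. Integrate along the segment from $0$ to $x$, and use the symmetry $\sum_jx_j\one^TA_jx=\sum_jx^TA_jx$. For $x\in[0,1]^M$ we obtain
\begin{align*}
G(x)&=\sum_jg(\{j\})x_j-\sum_j\big(2-\tfrac43x_j\big)\,x^TA_jx\\
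&\le\sum_jg(\{j\})x_j+2\sum_jx^TN_jx\ \le\ \sum_j\big(g(\{j\})+2d_j\big)x_j .
\end{align*}
Thus $p_j=g(\{j\})+2d_j$ covers $g$, and hence $f$. Finally, $\sum_jg(\{j\})=\sum_j\partial_jG(0)\le B$, so $p(M)\le37B+2f(M)=668f(M)$. \qed

\subsection{Algorithmic Welfare Maximization (Proof of Theorem~\ref{t:alg})}

A bidder may hold different items to very different extents in a fractional allocation. We therefore need covers that are cheap on a whole chain of sets.

\begin{lemma}[Layered covers]\label{lem:layers}
Let $f$ be a valuation of rank at most $k\le4$. Let $B_1,\dots,B_L$ partition $M$, and put $S_l=B_1\cup\dots\cup B_l$. One can compute in polynomial time a cover $p$ with $p(B_l)\le O(L^{k-1})f(S_l)$ for every $l$.
\end{lemma}

\begin{proof}
We first treat $L\le4$, by induction on $L$. The case $L=1$ is Theorem~\ref{t:cover}. For $L>1$ let $Z=B_1$ and $W=M\setminus Z$. For $b\in[1/2,1]$ define
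\begin{align*}
h_b(T)&=F(b\one_Z)-F(b\one_{Z\setminus T})&&(T\subseteq Z),\\
g_b(T)&=F(b\one_Z+\one_T)-F(b\one_Z)&&(T\subseteq W).
\end{align*}
Both are valuations of rank at most $4$. They satisfy $h_b(Z)\le f(S_1)$ and $g_b(S_l\setminus Z)\le f(S_l)$.

Fix $T\subseteq M$ and consider the polynomial
\[
H(b,s,t)=F(b\one_Z+s\one_{T\cap Z}+t\one_{T\cap W})-F(b\one_Z).
\]
On the box $[1/2,1]\times[-1/2,0]\times[0,1]$, monotonicity gives $-h_b(T\cap Z)\le H(b,s,t)\le g_b(T\cap W)$. The degree of $H$ is at most $4$. By Lagrange interpolation, $f(T)=H(0,1,1)$ is a fixed linear combination of the values of $H$ on a fixed $5\times5\times5$ grid in the box. So for an absolute constant $C$,
\[
f(T)\le C\sum_b\big(h_b(T\cap Z)+g_b(T\cap W)\big),
\]
where $b$ ranges over five fixed values. Cover each $h_b$ by Theorem~\ref{t:cover} and each $g_b$ by the induction hypothesis. Then $C$ times the sum of these covers is as required.

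Now let $L$ be arbitrary. For $I\subseteq[L]$ put $B_I=\bigcup_{l\in I}B_l$. Let $f_I(T)$ be the total weight of the hyperedges in $T$ that meet exactly the layers in $I$. For $|I|\le4$, inclusion--exclusion and monotonicity give
\[
f_I(T)=\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}f(T\cap B_{I'})\le8f(T\cap B_I).
\]
Hence $f(T)\le8\sum_{1\le|I|\le k}f(T\cap B_I)$. Cover each restriction of $f$ to $B_I$ by the first part, add the covers, and multiply by $8$. Each layer belongs to $O(L^{k-1})$ of the sets $I$.
\end{proof}

\paragraph{Finding a fractional allocation.}
We may assume that $n\ge2$ and, by scaling, that $\max_iv_i(M)=1$. Then $\opt\ge1$. Let $\mathcal Y$ be the polytope defined by $y_{ij}\ge1/(2n)$ and $\sum_iy_{ij}=1$ for every item $j$. Put $L=\lceil\log_2n\rceil+2$. For $y\in\mathcal Y$ define
\[
S_{il}=\{j:y_{ij}>2^{-l}\},\qquad V(y)=\sum_i\sum_{l=1}^L2^{-l}v_i(S_{il}).
\]
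Apply Lemma~\ref{lem:layers} to each $v_i$ with the chain $S_{i1}\subseteq\dots\subseteq S_{iL}=M$. Items in layer $l$ have $y_{ij}\le2^{1-l}$. So the resulting covers $p=(p_1,\dots,p_n)$ satisfy
\begin{equation}\label{eq:py}
\langle p,y\rangle\le\rho V(y),\qquad\rho=O(\log^{k-1}n).
\end{equation}
Since $V(y)\le n$, they also satisfy $\|p\|_2\le\|p\|_1\le\Gamma:=2n^2\rho$.

We now run projected gradient ascent, as in \cite{Zinkevich}. Start from the uniform point. At each step compute $p$ from the current $y$, and replace $y$ by the Euclidean projection of $y+p/(4\Gamma^2)$ onto $\mathcal Y$. Perform $\lceil32m\Gamma^2\rceil+1$ steps, and keep the point with the largest $V(y)$. Each $p_i$ depends only on $v_i$ and a chain of sets, and projection onto a simplex is a rational operation, so all numbers have polynomial length.

Let $(X_i^*)$ be an optimal allocation that assigns every item. Put $y^*_{ij}=\frac12\one[j\in X_i^*]+\frac1{2n}$, so that $y^*\in\mathcal Y$. As the $p_i$ are covers, $\langle p,y^*\rangle\ge\opt/2$. If $V(y)<\opt/(4\rho)$, then \eqref{eq:py} gives $\langle p,y^*-y\rangle>1/4$. The step then decreases $\|y-y^*\|^2$ by at least
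\[
\frac1{8\Gamma^2}-\frac1{16\Gamma^2}=\frac1{16\Gamma^2}.
\]
Initially $\|y-y^*\|^2\le2m$, so this cannot happen at every step. We therefore find a point with $V(y)\ge\opt/(4\rho)$.

\paragraph{Rounding.}
Let $\delta=1/2800$. Independently, each bidder $i$ requests the set $T_i=S_{il}$ with probability $\delta2^{-l}$, for $1\le l\le L$, and otherwise requests nothing. She receives the items of $T_i$ that nobody else requests.

Bidder $i$ requests item $j$ with probability at most $2\delta y_{ij}$. Hence, given $T_i$, each of its items is lost with probability at most $2\delta$. The loss $R\mapsto v_i(T_i)-v_i(T_i\setminus R)$ is a valuation on $T_i$ of rank at most $4$. By Theorem~\ref{t:cover} it has a cover of total price at most $700v_i(T_i)$. So the expected loss is at most $1400\delta\,v_i(T_i)=v_i(T_i)/2$. The expected welfare is at least $\delta V(y)/2=\Omega(\opt/\log^{k-1}n)$. \qed

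\subsection{From polynomials to auctions}\label{sec:gadget}

Both reductions use the following construction. Let $n$ be a prime, and identify the bidders with $\F_n$. Let $D=n^e$ with $e\ge1$, and let $\Omega=\F_n^e$. There is a set $\U$ of \emph{blocks}. Each block $u$ has its own set $\Lambda_u$ of at most $D$ \emph{labels}, which we identify with distinct vectors of $\Omega$. The items are the triples $(u,\omega,c)$ with $u\in\U$, $\omega\in\Omega\setminus\{0\}$ and $c\in\F_n$. For a bidder $i$, a point $x\in[0,1]^M$ and a label $\alpha\in\Lambda_u$, put
\[
a^i_\alpha(x)=\frac1D\sum_{\omega\ne0}\sum_cx_{u,\omega,c}\Big(\one[c=\langle\alpha,\omega\rangle+i]-\frac1n\Big).
\]
Let $\Phi$ be a polynomial of degree $k$ with one variable per label and $\Phi(0)=0$, and let $\lambda\ge0$. Define
\[
V_i(x)=\Phi(a^i(x))+\frac\lambda D\sum_jx_j,\qquad v_i(S)=V_i(\one_S).
\]
Then $v_i$ has rank at most $k$. Call a vector $a$ \emph{admissible} if $|a_\alpha|\le1$ for all $\alpha$, and $\sum_{\alpha\in\Lambda_u}a_\alpha^2\le n$ for all $u$.

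\begin{lemma}\label{lem:gadget}
The construction has the following properties.
\begin{enumerate}
\item Every $a^i(x)$ is admissible.
\item For an item $j=(u,\omega,c)$ let $W_j=\{\alpha\in\Lambda_u:c=\langle\alpha,\omega\rangle+i\}$. Then $|W_j|\le D/n$, these sets partition $\Lambda_u$ as $c$ varies, and
\[
D\,\partial_jV_i=\lambda+\sum_{\alpha\in W_j}\partial_\alpha\Phi-\frac1n\sum_{\alpha\in\Lambda_u}\partial_\alpha\Phi .
\]
\item The terms involving $\lambda$ contribute at most $\lambda n|\U|$ to the welfare of any allocation.
\item Choose a label $\alpha_u$ in each block $u$ of some $\U'\subseteq\U$. The bundles
\[
X_i=\{(u,\omega,\langle\alpha_u,\omega\rangle+i):u\in\U',\ \omega\ne0\}
\]
are disjoint. At $x=\one_{X_i}$, the chosen labels have $a^i_\alpha=(1-\frac1D)(1-\frac1n)$, and all others have $|a^i_\alpha|\le1/D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the functions $(\omega,c)\mapsto\one[c=\langle\alpha,\omega\rangle+i]-1/n$ on all of $\Omega\times\F_n$. The inner product of those for $\alpha$ and $\alpha'$ is $\sum_\omega(\one[\langle\alpha-\alpha',\omega\rangle=0]-1/n)$. This equals $0$ for $\alpha\ne\alpha'$, and $D(1-1/n)$ for $\alpha=\alpha'$. Bessel's inequality gives $\sum_{\alpha\in\Lambda_u}a_\alpha^2\le Dn/D=n$. Each $\omega$ contributes at most $1/D$ to $|a_\alpha|$. This proves (1). The same inner products, without the term $\omega=0$, give (4). Part (2) is the chain rule, and (3) holds because $m\le Dn|\U|$.
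\end{proof}

\subsection{Hardness at Rank Five (Proof of Theorem~\ref{t:five})}\label{sec:five}

Assume $\epsilon<1$, and let $\gamma=\epsilon/50$ and $K=\lceil N^{1/2-\gamma}\rceil$. We are given a graph on $N$ vertices, with $N$ large. Write $G_{\alpha\beta}=1$ for edges and $G_{\alpha\beta}=-1$ for non-edges. Let $Q$ be the planted clique, with $Q=\emptyset$ if none was planted. The notation $\lesssim$ hides powers of $\log N$.

\paragraph{The instance.}
Choose a prime $n$ such that $D:=n^6$ lies between $N^{1/2+\gamma}$ and $64N^{1/2+\gamma}$. Put $h=D/n=n^5$. Then
\begin{equation}\label{eq:params}
h\le K\le D,\qquad N\le KD,\qquad N\le n^{12}.
\end{equation}
The labels are the vertices, split into $\lceil N/D\rceil\le2K$ blocks. Thus $m\le(N+D)n\le n^{13}$. With probability $1-o(1)$, every block contains $O(\log N)$ vertices of $Q$, and we fix such a $Q$. Apply Section~\ref{sec:gadget} with
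\[
\Phi(a)=\sum_{\alpha_0,\dots,\alpha_4\text{ distinct}}\ \prod_sa_{\alpha_s}\prod_{s<t}G_{\alpha_s\alpha_t},\qquad\lambda=\lceil N^\gamma\rceil\,hK^3 .
\]
Write $\partial_\alpha\Phi=5\sum_{s=0}^4\Delta_\alpha^{(s)}$, where $\Delta^{(s)}_\alpha$ collects the ordered $4$-tuples of other vertices that have exactly $s$ members in $Q$. Let $\mu_\alpha=\sum_{\beta\in Q\setminus\{\alpha\}}G_{\alpha\beta}a_\beta$. The next lemma is proved in Appendix~\ref{app:random}.

\begin{lemma}\label{lem:noise}
With probability $1-o(1)$, the following hold for all admissible $a$.
\begin{enumerate}
\item If $s\le3$ and $W$ is a set of at most $h$ vertices in one block, then $\big|\sum_{\alpha\in W}\Delta^{(s)}_\alpha\big|\lesssim hK^3$.
\item For every block $u$, $\sum_{\alpha\in\Lambda_u}\mu_\alpha^4\lesssim DK^3$.
\item If $Q=\emptyset$, then $|\Phi(a)|\lesssim\sqrt n\,hK^3$.
\end{enumerate}
\end{lemma}

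\paragraph{Monotonicity.}
The term $\Delta^{(4)}_\alpha$ is too large to treat as noise, but it is almost a fourth power. Let $\pi_t=\sum_{\beta\in Q\setminus\{\alpha\}}(G_{\alpha\beta}a_\beta)^t$, so that $\pi_1=\mu_\alpha$ and $|\pi_t|\le K$. All signs inside $Q$ equal $1$. Hence Newton's identities give
\[
\Delta_\alpha^{(4)}=\pi_1^4-6\pi_1^2\pi_2+3\pi_2^2+8\pi_1\pi_3-6\pi_4,
\]
and therefore $\frac12\mu_\alpha^4-O(K^2)\le\Delta_\alpha^{(4)}\le2\mu_\alpha^4+O(K^2)$.

Substitute into Lemma~\ref{lem:gadget}(2). The terms with $s\le3$ are $\lesssim hK^3$ in absolute value by Lemma~\ref{lem:noise}(1). Here we use that $\frac1n\sum_{\alpha\in\Lambda_u}$ is an average of $n$ sums over sets of size at most $h$. By Lemma~\ref{lem:noise}(2), also $\frac1n\sum_{\alpha\in\Lambda_u}\Delta^{(4)}_\alpha\lesssim hK^3$. The term $\lambda$ absorbs all of these, and so
\begin{equation}\label{eq:marg}
D\,\partial_jV_i(x)\ \ge\ \frac52\sum_{\alpha\in W_j}\mu_\alpha^4\ \ge\ 0\qquad\text{for all }x\in[0,1]^M .
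\end{equation}
Thus every $v_i$ is a valuation, whether or not a clique was planted.

\paragraph{The gap.}
If $Q=\emptyset$, Lemma~\ref{lem:noise}(3) gives $|\Phi|\le\lambda K$. With Lemma~\ref{lem:gadget}(3) this yields $\opt\le3n\lambda K$.

If a clique was planted, it meets $K'\gtrsim K$ blocks. Choose $\alpha_u\in Q$ in each of them, and take the bundles $X_i$ of Lemma~\ref{lem:gadget}(4). At $x=t\one_{X_i}$, every chosen label has
\[
\mu_{\alpha_u}\ge t\big((K'-1)(1-2/n)-K/D\big)\ge tK'/2 .
\]
Each of the $K'(D-1)$ items $j\in X_i$ has a chosen label in $W_j$. Integrating \eqref{eq:marg} over $t\in[0,1]$ gives $v_i(X_i)\gtrsim K^5$. Hence $\opt\gtrsim nK^5$.

The ratio between the two cases is
\[
\gtrsim\ \frac{K^4}{\lambda}\ \gtrsim\ \frac{nK}{DN^\gamma}\ \gtrsim\ nN^{-3\gamma}\ \ge\ n^{1-36\gamma},
\]
which exceeds $2n^{1-\epsilon}$ for large $N$. An algorithm with ratio $n^{1-\epsilon}$ reaches welfare $\opt/(2n^{1-\epsilon})$ with probability at least $1/(2n)$. Run it $n^2$ times, and report a clique if some run has welfare above $3n\lambda K$. This contradicts Conjecture~\ref{c:pc}. \qed

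\appendix

\section{Parity Sums in the Planted Graph (Proof of Lemma~\ref{lem:noise})}\label{app:random}

Keep the notation of Section~\ref{sec:five}. The signs of pairs not contained in $Q$ are independent and uniform. For pairwise disjoint vertex sets $U_1,\dots,U_r,E$ with $r+|E|\le5$, define
\[
T(U_1,\dots,U_r;E)=\sum_{\alpha_1\in U_1,\dots,\alpha_r\in U_r}\ \prod_{s<t}G_{\alpha_s\alpha_t}\prod_s\prod_{e\in E}G_{\alpha_se}.
\]
For $r=0$ the value is $1$.

\begin{lemma}\label{lem:chain}
With probability $1-o(1)$, the following holds for all such sets and all integers $1\le u_1\le\dots\le u_r\le N$ with $|U_s|\le u_s$. If no two consecutive sets $U_s,U_{s+1}$ both meet $Q$, then
\begin{align}
\sum_{\beta\in U_r}T(U_1,\dots,U_{r-1};E\cup\{\beta\})^2&\lesssim u_1\cdots u_r,\label{eq:chain1}\\
|T(U_1,\dots,U_r;E)|&\lesssim\sqrt{N\,u_1\cdots u_r}.\label{eq:chain2}
\end{align}
\end{lemma}

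\begin{proof}
Inequality \eqref{eq:chain2} follows from \eqref{eq:chain1} by Cauchy--Schwarz. We prove \eqref{eq:chain1} by induction on $r$. The case $r=1$ is trivial. For $r\ge2$, fix the sets and the integers, and write
\[
\xi_\beta:=T(U_1,\dots,U_{r-1};E\cup\{\beta\})=\sum_{\alpha\in U_{r-1}}G_{\alpha\beta}\Big(\prod_{e\in E}G_{\alpha e}\Big)T(U_1,\dots,U_{r-2};E\cup\{\alpha,\beta\}).
\]
Condition on all signs except those between $U_{r-1}$ and $U_r$, which are uniform. The $\xi_\beta$ are then independent Rademacher sums with fixed coefficients.

Let $\sigma^2\lesssim u_1\cdots u_{r-1}$ be the bound in the induction hypothesis. Whenever that hypothesis holds, applying it with $E\cup\{\beta\}$ shows that every $\xi_\beta$ has conditional variance at most $\sigma^2$. For any conditioning with these variances, $\E\exp(\xi_\beta^2/4\sigma^2)\le\sqrt2$, and hence
\[
\Pr\Big[\sum_\beta\xi_\beta^2>4C\sigma^2u_r\ln N\Big]\le2^{u_r/2}N^{-Cu_r}.
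\]
For a given $u_r$ there are $N^{O(u_r)}$ choices of the sets and the other integers. A union bound, with $C$ a large constant, completes the induction.
\end{proof}

\paragraph{From vectors to disjoint sets.}
An admissible $a$ has $\|a\|_\infty\le1$ and $\|a\|_2^2\le2nK$. Write
\[
a=\int_0^1\big(\one_{\{a>\theta\}}-\one_{\{a<-\theta\}}\big)\,d\theta .
\]
The sets at level $\theta$ have size at most $u(\theta):=\min\{N,\lceil2nK/\theta^2\rceil\}$. This bound satisfies
\[
u(\theta)\ge K,\qquad\int_0^1\sqrt{u(\theta)}\,d\theta\lesssim\sqrt{nK}.
\]
Next, color the vertices independently and uniformly with five colors. A sum over tuples of distinct vertices equals $5^5$ times the expected sum in which position $s$ is restricted to color $s$.

So it suffices to bound sums over pairwise disjoint sets, one per position, and then to integrate over the levels. We use the size bound $K$ for positions in $Q$ or in $W$, recalling that $h\le K$. We use $u(\theta)$ for all other positions. By \eqref{eq:params},
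\begin{equation}\label{eq:target}
\sqrt N\,K^{5/2}n^2\le\sqrt D\,K^3n^2=hK^3 .
\end{equation}

\paragraph{Part (1) for $s\le2$.}
First sum over $\alpha\in W\setminus Q$. List the three or fewer sets with size bound $K$ first. If two of them lie in $Q$, place the subset of $W\setminus Q$ between them. List the other sets in increasing order of their size bounds. Then \eqref{eq:chain2} applies, and integration gives $\sqrt N\sqrt K\,(nK)^2$, as in \eqref{eq:target}.

There remain $O(\log N)$ vertices $\alpha\in W\cap Q$. Put such an $\alpha$ in $E$. For $s\le1$, \eqref{eq:chain2} gives $\sqrt N(nK)^2$. For $s=2$, also put the vertex at one of the two clique positions in $E$, and sum over its at most $K$ choices. This gives $K\cdot\sqrt N\sqrt K\,nK$. Both bounds are within \eqref{eq:target}.

\paragraph{Part (1) for $s=3$.}
We have disjoint sets $U_0\subseteq W$ and $U_1,U_2,U_3\subseteq Q$, and a further disjoint set $U$ outside $Q$. The sum is
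\[
\sum_{\alpha\in U_0}\sum_{\beta\in U}G_{\alpha\beta}\,\zeta_1\zeta_2\zeta_3,\qquad\zeta_t=\zeta_t(\alpha,\beta)=\sum_{\chi\in U_t}G_{\alpha\chi}G_{\beta\chi}.
\]
Apply \eqref{eq:chain1} with $r=2$ and $E=\{\alpha\}$. It gives a deterministic $\tau\lesssim\sqrt K$ such that $\sum_{\beta\in U'}\zeta_t^2\le\tau^2K$ for all $U'\subseteq U$ with $|U'|\le K$.

Call $(\alpha,\beta)$ \emph{heavy} if $|\zeta_t|>\tau$ for some $t$. For each $\alpha$ there are then fewer than $3K$ heavy pairs. Using $|\zeta_3|\le K$ and Cauchy--Schwarz, they contribute at most $K\cdot3\tau^2K\lesssim K^3$. So all heavy pairs together contribute $\lesssim hK^3$.

In the remaining terms, the coefficient of $G_{\alpha\beta}$ is at most $\tau^3$ in absolute value. These coefficients, and the set of heavy pairs, are independent of the uniform signs between $U_0$ and $U$. Hoeffding's inequality and a union bound over the at most $6^N$ choices of sets bound these terms by $O(\tau^3\sqrt{N|U_0||U|})$, with probability $1-o(1)$. Integration gives $\lesssim\sqrt N\,K^{5/2}\sqrt n$, which is within \eqref{eq:target}.

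\paragraph{Parts (2) and (3).}
Apply \eqref{eq:chain1} with $U_1\subseteq Q$, $U_2=\Lambda_u\setminus Q$ and size bounds $K$ and $D$. The triangle inequality over the levels gives $\sum_{\alpha\in\Lambda_u\setminus Q}\mu_\alpha^2\lesssim KD$. Since $|\mu_\alpha|\le K$, the corresponding sum of fourth powers is $\lesssim DK^3$. The $O(\log N)$ clique vertices of the block add $\lesssim K^4\le DK^3$. This proves (2).

If $Q=\emptyset$, then \eqref{eq:chain2} gives $|\Phi(a)|\lesssim\sqrt N(nK)^{5/2}\le\sqrt n\,hK^3$. This proves (3). \qed

\section{Worst-Case Hardness (Proof of Theorem~\ref{t:nine})}\label{app:nine}

By Valiant and Vazirani \cite{VV}, it suffices to decide satisfiability, with one-sided error, for 3CNF formulas with at most one satisfying assignment. Uniqueness is what will make the valuations monotone. Let the variables be $x_z$ for $z\in\{0,1\}^\ell$. Add the trivially true clause $(x_z=0)\vee(x_z=1)\vee(x_z=1)$ for every $z$.

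Let $r=3\ell+3$, $d=2r$ and $s=r+2$. Let $n$ be a large prime, fixed at the end. Let $\F$ be a field of characteristic $2$ and size between $(nr)^{Cr}$ and $2(nr)^{Cr}$, for a large absolute constant $C$.

\subsection{Views and labels}

Write a point of $\F^r$ as $z=(z_1,z_2,z_3,b_1,b_2,b_3)$, with $z_j\in\F^\ell$. Let $\varphi$ be the multilinear polynomial whose value at a Boolean point is $1$ if the clause $\bigvee_j(x_{z_j}=b_j)$ is present, and $0$ otherwise. Let $L_iP$ be the polynomial that is affine in coordinate $i$ and agrees with $P$ when that coordinate is $0$ or $1$.

A \emph{solution} is a tuple $P=(A,P_0,\dots,P_r)$ of $s$ polynomials on $\F^r$, each of degree at most $d$, satisfying the identities
\begin{gather*}
A(z)=A(z_1,0),\qquad A=L_iA\quad(1\le i\le r),\\
P_0(z)=\varphi(z)\prod_{j=1}^3\big(A(z_j,0)-b_j\big),\qquad P_i=L_iP_{i-1}\quad(1\le i\le r),\qquad P_r=0 .
\end{gather*}
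The first line says that $A$ is multilinear and depends only on $z_1$. The second determines all the $P_i$ from $A$, and says that $P_0$ vanishes on $\{0,1\}^r$. The added clauses force $A$ to be Boolean on the cube. So solutions correspond bijectively to satisfying assignments. The degree bound holds because each $P_i$ then has degree at most $2$ in every variable.

The identities at $z$ read the tuple at $\kappa=2r+4$ points $\sigma_1(z),\dots,\sigma_\kappa(z)$, where the $\sigma_e$ are affine maps and $\sigma_1(z)=z$. By the Schwartz--Zippel lemma, a tuple of degree at most $d$ that is not a solution satisfies all the identities at no more than a $4d/|\F|$ fraction of the points $z$.

Fix distinct $\tau_1,\dots,\tau_\kappa\in\F$. A \emph{view} is a triple $u=(c,w_1,w_2)$. Here $w_1,w_2\in\F^r$, and $c:\F\to\F^r$ is a curve of degree at most $\kappa+1$ with $c(\tau_e)=\sigma_e(c(\tau_1))$ for all $e$. For $t=(\tau,\mathbf s)\in\F\times\F^2$ put
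\[
u(t)=c(\tau)+\mathbf s_1w_1+\mathbf s_2w_2 .
\]
A \emph{label} of $u$ is a polynomial map $\alpha:\F^3\to\F^s$ with two properties. It has degree at most $d(\kappa+1)$ in $\tau$ and total degree at most $d$ in $\mathbf s$. Its values at the points $(\tau_e,0,0)$ satisfy the identities at $z=c(\tau_1)$.

If a solution $P$ exists, then $P\circ u$ is a label of $u$, which we call \emph{correct}. Every other label is \emph{wrong}. Two distinct labels of a view agree on an $O(r^2/|\F|)$ fraction of $\F^3$.

Call a pair $(t,t')$ \emph{good} if $\mathbf s$ and $\mathbf s'$ are linearly independent. All but a $2/|\F|$ fraction of pairs are good. For $y,y'\in\F^r$, let $\nu(y,y')$ be the following distribution on triples $(u,t,t')$. Choose a uniform good pair and a uniform curve $c$, and determine $w_1,w_2$ from $u(t)=y$ and $u(t')=y'$. If $y$ and $y'$ are independent and uniform, then $u$ is uniform and independent of $(t,t')$.

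\subsection{Soundness through every point}

We use the line-point low-degree test \cite{AS,HKSS}. The following is a weakening of the multivariate theorem of \cite{HKSS}.

\begin{theorem}\label{t:ldt}
There is an absolute constant $C_0$ for which the following holds whenever $0<\delta\le1/2$ and $|\F|\ge(d/\delta)^{C_0}$. Let $f:\F^r\to\F$, and assign to each line a univariate polynomial of degree at most $d$. Suppose that, for a random line and a random point on it, the two agree with probability at least $2\delta$. Then $f$ agrees with some polynomial of degree at most $d$ on at least a $\delta$ fraction of $\F^r$.
\end{theorem}

We need its standard list-decoding form. Put $\eta=n^{-5}$ and $\delta=\eta/(4s)$. Let $\mathcal L(f)$ be the set of polynomials of degree at most $d$ that agree with $f$ on at least a $\delta/2$ fraction of the points. Distinct polynomials agree on at most a $d/|\F|$ fraction, so $|\mathcal L(f)|\le4/\delta$ by inclusion--exclusion. Call a point \emph{explained} if $f$ agrees there with a member of $\mathcal L(f)$. Then for every assignment to the lines,
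\begin{equation}\label{eq:list}
\Pr[\text{the line agrees with $f$ at the point, and the point is unexplained}]\le2\delta .
\end{equation}
To see this, replace the values of $f$ at explained points by independent uniform values. Every polynomial of degree at most $d$ agrees with $f$ at unexplained points on less than a $\delta/2$ fraction of $\F^r$. It gains another $\delta/2$ with probability at most $\exp(-\delta^2|\F|^r/8)$, and there are at most $|\F|^{8^r}$ such polynomials. So for some outcome no polynomial has agreement $\delta$. Theorem~\ref{t:ldt}, applied to this outcome, gives \eqref{eq:list}. By averaging, \eqref{eq:list} also holds for randomized assignments to the lines.

\begin{lemma}\label{lem:sound}
Fix $y\in\F^r$ and $\pi:\F^r\to\F^s$, and assign a wrong label $\alpha_u$ to some of the views. Let $y'$ be uniform and $(u,t,t')\sim\nu(y,y')$. Then the probability that $\alpha_u$ is defined and $\alpha_u(t')=\pi(y')$ is at most $\eta$.
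\end{lemma}

\begin{proof}
Condition on $t=(\tau,\mathbf s)$, and fix $\mathbf e\in\F^2$ linearly independent of $\mathbf s$. Write $t'=(\tau',\mu\mathbf s+\theta\mathbf e)$, where $\tau'$ and $\mu$ are uniform and $\theta$ is uniform and nonzero. The view is determined by the uniform curve $c$ and the independent uniform vector $w=\mathbf e_1w_1+\mathbf e_2w_2$. It is independent of $t'$, and
\[
y'=c(\tau')+\mu\big(y-c(\tau)\big)+\theta w .
\]
Unless $\tau'\in\{\tau,\tau_1,\dots,\tau_\kappa\}$, the value $c(\tau')$ is uniform given $c(\tau)$. So, up to statistical distance $O(r/|\F|)$, the parameter $\theta$ selects a uniform point on a uniform line. Each coordinate of $\alpha_u(t')$ has degree at most $d$ in $\theta$.

Apply \eqref{eq:list} to each of the $s$ coordinates of $\pi$. Except with probability $2s\delta+O(r/|\F|)$, the event $\alpha_u(t')=\pi(y')$ implies $\alpha_u(t')=P'(u(t'))$ for one of at most $(4/\delta)^s$ fixed tuples $P'$ of degree at most $d$.

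Fix such a $P'$. If $\alpha_u\ne P'\circ u$, they agree at $t'$ with probability $O(r^2/|\F|)$. If $\alpha_u=P'\circ u$, then $P'$ is not a solution, because $\alpha_u$ is wrong. Yet $P'$ satisfies the identities at the uniform point $c(\tau_1)$, which has probability at most $4d/|\F|$. The total is at most $\eta/2+(4/\delta)^s\,O(r^2/|\F|)\le\eta$, by the choice of $\F$.
\end{proof}

\subsection{The auction}

Use Section~\ref{sec:gadget} with the views as blocks. Let $D$ be the least positive power of $n$ that bounds the number of labels of every view. For $y,y'\in\F^r$ define a matrix indexed by $\F^s\times\F^s$:
\[
H(y,y')_{b,b'}=\E_{(u,t,t')\sim\nu(y,y')}\sum_{\alpha\in\Lambda_u}a_\alpha^3\,\one[\alpha(t)=b,\ \alpha(t')=b'] .
\]
Then $H(y',y)=H(y,y')^T$. For admissible $a$, the absolute values of the entries of $H(y,y')$ sum to at most $n$. Take $\lambda=2/n$ and
\[
\Phi(a)=\frac{|\U|}9\ \E_{y_1,y_2,y_3}\operatorname{tr}\big(H(y_1,y_2)H(y_2,y_3)H(y_3,y_1)\big).
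\]
This polynomial is homogeneous of degree $9$. For $\alpha\in\Lambda_u$ we have $\partial_\alpha\Phi=a_\alpha^2\Delta_\alpha$, where
\[
\Delta_\alpha=\E_{(t,t')\text{ good}}\ \E_{y'}\big\langle\text{row $\alpha(t)$ of }H(u(t),y'),\ \text{row $\alpha(t')$ of }H(u(t'),y')\big\rangle .
\]

\begin{lemma}\label{lem:delta}
Let $a$ be admissible and $\zeta=3n^{-3}$. Every wrong label has $|\Delta_\alpha|\le\zeta$. Every correct label has $-\zeta\le\Delta_\alpha\le1+\zeta$. If $a$ equals $\theta$ on all correct labels, then these labels have $\Delta_\alpha\ge\theta^6-\zeta$.
\end{lemma}

\begin{proof}
Split $H=H^{\rm c}+H^{\rm w}$ according to correct and wrong labels. For every $y$, and all vectors $\psi(y')$ with $\|\psi(y')\|_1\le n$, we claim that
\[
\E_{y'}\|H^{\rm w}(y,y')\psi(y')\|_1\le n^2\eta .
\]
Indeed, give each view the wrong label $\alpha$ with probability $|a_\alpha|^3/n$. Independently, set $\pi(y')=b'$ with probability $|\psi(y')_{b'}|/n$, and arbitrarily with the remaining probability. The claim follows by averaging Lemma~\ref{lem:sound} over these choices.

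Hence replacing both copies of $H$ by $H^{\rm c}$ changes $\Delta_\alpha$ by at most $2n^2\eta=2n^{-3}$. If there is no solution, then $H^{\rm c}=0$ and we are done. Otherwise the solution $P$ is unique. So $H^{\rm c}(y,y')$ is supported on the single entry $(P(y),P(y'))$, where it has a value $R(y,y')\in[-1,1]$.

Averaging over all pairs $(t,t')$, instead of the good ones, costs a further $O(1/|\F|)$. What remains is
\[
\E_{y'}\Big(\E_t\ \one[\alpha(t)=P(u(t))]\ R(u(t),y')\Big)^2 .
\]
This lies in $[0,1]$, and it is $O(r^2/|\F|)$ if $\alpha$ is wrong. In the last case of the lemma $R\equiv\theta^3$, so it equals $\theta^6$ for correct $\alpha$.
\end{proof}

\paragraph{Monotonicity.}
Each block has at most one correct label. By Lemmas~\ref{lem:gadget}(2) and~\ref{lem:delta}, for large $n$,
\[
D\,\partial_jV_i\ \ge\ \frac2n-n\zeta-\frac1n(1+n\zeta)\ \ge\ 0 .
\]
So the $v_i$ are valuations of rank at most $9$.

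\paragraph{The gap.}
Euler's identity gives $\Phi=\frac19\sum_\alpha a_\alpha^3\Delta_\alpha$. The wrong labels contribute at most $|\U|n\zeta/9$ to this sum in absolute value. If the formula is unsatisfiable, Lemma~\ref{lem:gadget}(3) therefore gives
\[
\opt\le|\U|n^2\zeta/9+2|\U|\le3|\U| .
\]
If it is satisfiable, choose the correct labels in Lemma~\ref{lem:gadget}(4). Then $\theta\ge1-2/n$, and each bidder has value at least
\[
\frac{|\U|}9\big(\theta^3(\theta^6-\zeta)-n\zeta\big)\ge\frac{|\U|}{10}.
\]
So $\opt\ge n|\U|/10$. In this case an algorithm with ratio $n/100$ exceeds welfare $3|\U|$ with probability $\Omega(1/n)$. Repeating it $O(n)$ times decides the formula with one-sided error.

\paragraph{Size.}
There are $|\F|^{O(r)}$ views, each with $|\F|^{O(r^5)}$ labels. Hence $\log m=O(r^6\log(nr))$, and all hyperedge weights can be computed by enumeration in time $2^{O(r^6\log(nr))}$. Choose $n$ with $\log n=\Theta(\ell^{7/\epsilon})$. The reduction then takes quasi-polynomial time, and $n/100\ge2^{\log^{1-\epsilon}m}$ for large $\ell$. This proves both claims of Theorem~\ref{t:nine}. \qed

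\begin{thebibliography}{99}\small

\bibitem{ABDR} I. Abraham, M. Babaioff, S. Dughmi and T. Roughgarden. Combinatorial auctions with restricted complements. \emph{EC}, 2012.

\bibitem{AMMN} N. Alon, K. Makarychev, Y. Makarychev and A. Naor. Quadratic forms on graphs. \emph{Invent. Math.}, 2006.

\bibitem{AN} N. Alon and A. Naor. Approximating the cut-norm via Grothendieck's inequality. \emph{SIAM J. Comput.}, 2006.

\bibitem{ALMSS} S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM}, 1998.

\bibitem{AS} S. Arora and M. Sudan. Improved low-degree testing and its applications. \emph{Combinatorica}, 2003.

\bibitem{BFL} L. Babai, L. Fortnow and C. Lund. Non-deterministic exponential time has two-prover interactive protocols. \emph{Comput. Complexity}, 1991.

\bibitem{BB} M. Brennan and G. Bresler. Reducibility and statistical-computational gaps from secret leakage. \emph{COLT}, 2020.

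\bibitem{BV} S. C. Brubaker and S. Vempala. Random tensors and planted cliques. \emph{RANDOM}, 2009. arXiv:0905.2381.

\bibitem{CW} M. Charikar and A. Wirth. Maximizing quadratic programs: extending Grothendieck's inequality. \emph{FOCS}, 2004.

\bibitem{CEEM} Y. Chevaleyre, U. Endriss, S. Estivie and N. Maudet. Multiagent resource allocation in $k$-additive domains: preference representation and complexity. \emph{Ann. Oper. Res.}, 2008.

\bibitem{CSS} V. Conitzer, T. Sandholm and P. Santi. Combinatorial auctions with $k$-wise dependent valuations. \emph{AAAI}, 2005.

\bibitem{FFIILS} U. Feige, M. Feldman, N. Immorlica, R. Izsak, B. Lucier and V. Syrgkanis. A unifying hierarchy of valuations with complements and substitutes. \emph{AAAI}, 2015. arXiv:1408.1211.

\bibitem{FI} U. Feige and R. Izsak. Welfare maximization and the supermodular degree. \emph{ITCS}, 2013.

\bibitem{FK} A. Frieze and R. Kannan. A new approach to the planted clique problem. \emph{FSTTCS}, 2008.

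\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{HKSS} P. Harsha, M. Kumar, R. Saptharishi and M. Sudan. An improved line-point low-degree test. \emph{FOCS}, 2024. arXiv:2311.12752.

\bibitem{HSS} E. Hazan, S. Safra and O. Schwartz. On the complexity of approximating $k$-set packing. \emph{Comput. Complexity}, 2006.

\bibitem{HKMT} R. Holzman, N. Kfir-Dahav, D. Monderer and M. Tennenholtz. Bundling equilibrium in combinatorial auctions. \emph{Games Econ. Behav.}, 2004.

\bibitem{Jerrum} M. Jerrum. Large cliques elude the Metropolis process. \emph{Random Struct. Algorithms}, 1992.

\bibitem{Krivine} J.-L. Krivine. Constantes de Grothendieck et fonctions de type positif sur les sph\`eres. \emph{Adv. Math.}, 1979.

\bibitem{Kucera} L. Ku\v{c}era. Expected complexity of graph partitioning problems. \emph{Discrete Appl. Math.}, 1995.

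\bibitem{LST} E. Lee, O. Svensson and T. Thiery. Asymptotically optimal hardness for $k$-set packing and $k$-matroid intersection. \emph{STOC}, 2025.

\bibitem{MSV} V. Mirrokni, M. Schapira and J. Vondr\'ak. Tight information-theoretic lower bounds for welfare maximization in combinatorial auctions. \emph{EC}, 2008.

\bibitem{Shen} A. Shen. IP = PSPACE: simplified proof. \emph{J. ACM}, 1992.

\bibitem{SS} A. Shioura and S. Suzuki. Optimal allocation problem with quadratic utility functions and its relationship with graph cut problem. \emph{J. Oper. Res. Soc. Japan}, 2012.

\bibitem{VV} L. Valiant and V. Vazirani. NP is as easy as detecting unique solutions. \emph{Theoret. Comput. Sci.}, 1986.

\bibitem{Vondrak} J. Vondr\'ak. Optimal approximation for the submodular welfare problem in the value oracle model. \emph{STOC}, 2008.

\bibitem{Zinkevich} M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. \emph{ICML}, 2003.

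\end{thebibliography}

\end{document}
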